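\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsfonts,amsmath,hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{thm}{Theorem}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\def\cH{\mathcal H}\def\cD{\mathcal D}\def\cV{\mathcal V}
\def\cZ{\mathcal Z}\def\cW{\mathcal W}\def\cC{\mathcal C}
\numberwithin{equation}{section}

\begin{document}
\title[Sobolev spaces on self-similar domains]{Sobolev spaces on Sierpi\'nski carpets and other self-similar domains: Vanishing orders and interpolation theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We develop a Lions--Magenes theory of all orders for fractal domains with infinite boundary, including the Sierpi\'nski carpets. The space $X$ carries a Laplacian with a sub-Gaussian upper heat kernel bound, and the domain $\Omega$ is the complement of a self-similar set $F$. First, we construct partitions of unity made of operators that are bounded on every $H^\sigma(X)$. Second, we prove for every $\sigma>0$ that $H^\sigma_0(\Omega)$ consists exactly of the functions vanishing to order $\sigma$ along $F$. This space equals $H^\sigma_{00}(\Omega)$ outside a discrete set of critical orders, which are precisely the vanishing orders of multiharmonic functions. Last, we determine the interpolation spaces, with critical endpoints and negative orders allowed. The hypothesis on $F$ cannot be dropped: the critical orders of a single point of the Sierpi\'nski gasket can fill an interval.
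\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Laplacians have been constructed on two large families of fractals, the p.c.f.\ self-similar sets \cite{Ki} and the Sierpi\'nski carpets \cite{BB,BBKT}. They define Sobolev spaces of every order; see \cite{S1,CQ1}. To pose boundary value problems in these spaces, one needs to know how their elements behave at the boundary of a domain.

The model is the theory of Lions and Magenes \cite{LM} for a smooth bounded domain $\Omega\subset\mathbb R^n$. It contains three basic facts. The closure $H^\sigma_0(\Omega)$ of the test functions is described by the conditions
\begin{equation}\label{classical}
\partial_\nu^jf=0\ \text{ on }\partial\Omega,\qquad 0\le j<\sigma-\tfrac12 .
\end{equation}
It coincides with the weighted space $H^\sigma_{00}(\Omega)$ unless $\sigma\in\frac12+\mathbb Z_+$. Interpolation between two spaces $H^\sigma_0$ gives a space $H^\sigma_{00}$. For rough subsets of $\mathbb R^n$, the first fact is replaced by the theorem of Hedberg and Netrusov \cite{He,AH} (see \cite{HCH} for recent work), and interpolation can fail \cite{CHM}.

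Cao and Qiu \cite{CQ} proved all three facts for a p.c.f.\ set with its finite boundary $V_0$, using tangents in the spirit of \cite{S2,RS} in place of \eqref{classical}. Their argument depends on two kinds of finiteness. The multiharmonic functions of a given order form a finite dimensional space, on which one matrix acts at each boundary address. Also, a function can be cut off by matching jets at finitely many junction points \cite{RST}. For infinite boundaries there are trace theorems for the energy space \cite{J,HK}, and for some Sobolev spaces on an edge of the gasket \cite{CLST}. On a carpet both kinds of finiteness are lost, and to our knowledge none of the three facts has been available there for higher orders. In this paper we prove all three, in a setting that does not distinguish between finite and infinite ramification.

Let $X$ be a compact Ahlfors regular space. Let $L=-\Delta$ satisfy a sub-Gaussian upper heat kernel bound with walk dimension $\beta$; this is assumption (\textbf{A1}) below. Put $H^\sigma=H^\sigma(X)=(1+L)^{-\sigma/2}L^2$.

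The first obstacle is that smoothness on fractals is not preserved by multiplication \cite{BST}. Rogers, Strichartz and Teplyaev \cite{RST} found a cutoff procedure which works on carpets but loses smoothness, and they obtained smooth decompositions subordinate to an open cover only on p.c.f.\ sets. We remove the loss (Theorem \ref{partition}).

\begin{thm}\label{A}
For every finite open cover $\{O_i\}$ of $X$ there are linear operators $M_i$, bounded on $H^\sigma$ for all $\sigma\in\mathbb R$, such that $\sum_iM_i=I$, and $M_if$ is compactly supported in $O_i$ and depends only on $f|_{O_i}$.
\end{thm}

Now let $F\subset X$ be closed, and write $\Omega=X\setminus F$, $\delta=d(\cdot,F)$ and $F_r=\{\delta\le r\}$. Let $H^\sigma_0(\Omega)$ be the closure in $H^\sigma(X)$ of the smooth functions that vanish near $F$, and let $H^\sigma_{00}(\Omega)=\{f\in H^\sigma:\delta^{-\beta\sigma/2}f\in L^2\}$. Since derivatives are not available, we use the \textit{vanishing order}
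\[
\ord f=\sup\big\{\tau\ge0:\|f\|_{L^2(F_r)}=O(r^{\beta\tau/2})\text{ as }r\to0\big\},
\]
and its local version $\ord_xf=\lim_{r\to0}\ord(1_{B(x,r)}f)$. Along a smooth hypersurface, $\ord f\ge\sigma$ is a restatement of \eqref{classical}.

In the next three theorems $F$ is a self-similar set \textit{of finite type}, which is assumption (\textbf{A2}). For example, $X$ may be any generalized Sierpi\'nski carpet, and $F$ its outer boundary, a sub-carpet, or its intersection with a rational polyhedron. Our main result is the following (Theorem \ref{main}).

\begin{thm}\label{B}
For every $\sigma>0$, $H^\sigma_0(\Omega)=\{f\in H^\sigma:\ord f\ge\sigma\}$.
\end{thm}

Call $\sigma>0$ \textit{critical} if $H^\sigma_0(\Omega)\ne H^\sigma_{00}(\Omega)$. Equivalently, Hardy's inequality of order $\sigma$ fails. We identify these orders exactly (Theorems \ref{hardy} and \ref{critical}).

\begin{thm}\label{C}
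Every bounded interval contains only finitely many critical orders. A number $\sigma\in(0,\infty)$ is critical if and only if $\sigma=\ord_xh$ for some $x\in F$ and some function $h$ that is multiharmonic near $x$.
\end{thm}

The interpolation formulas hold with no restriction on the endpoints (Theorems \ref{int1} and \ref{int2}).

\begin{thm}\label{D}
Let $\sigma_0<\sigma_1$, $0<\theta<1$ and $\sigma_\theta=(1-\theta)\sigma_0+\theta\sigma_1$. If $\sigma_0\ge0$, then
\[
[H^{\sigma_0}_0(\Omega),H^{\sigma_1}_0(\Omega)]_\theta=H^{\sigma_\theta}_{00}(\Omega).
\]
If $F$ has measure zero, put $H^\sigma(\Omega)=H^\sigma$ and $H^{-\sigma}(\Omega)=(H_0^\sigma(\Omega))'$ for $\sigma\ge0$. Then for all real $\sigma_0<\sigma_1$,
\begin{equation}\label{allreal}
[H^{\sigma_0}(\Omega),H^{\sigma_1}(\Omega)]_\theta=
\begin{cases}H^{\sigma_\theta}(\Omega),&\sigma_\theta\ge0,\\
(H_{00}^{-\sigma_\theta}(\Omega))',&\sigma_\theta<0.\end{cases}
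\end{equation}
\end{thm}

From \cite{CQ} we take the idea of recording a function by its multiharmonic approximations on shrinking boundary cells. Here these approximations are indexed by a tree and lie in infinite dimensional spaces, and the operators relating them do not commute. Two arguments replace the Jordan decomposition used in \cite{CQ}. The first is to let the operators act on quadratic forms, as in Kusuoka's work \cite{Ku}. This action is compact, so a Lyapunov equation can be solved outside a discrete set of orders, which gives Hardy's inequality. The discrete set plays the role of the exceptional weights in Kondrat'ev's theory of conical points \cite{Ko}. The second argument handles the critical orders. It shows that the local distance from a function to $H_0^\sigma$ obeys a maximum principle as a function of the scale.

The spaces in \cite{CQ} are one-sided, whereas we take closures in $H^\sigma(X)$, as in \cite{AH}. For the one-sided spaces obtained by restriction to $\Omega$, we prove Theorem \ref{B} and the first formula of Theorem \ref{D} outside a discrete set of orders (Theorem \ref{onesided}). We do not settle the remaining one-sided orders, nor whether the restriction spaces themselves interpolate when $F$ has interior.

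The paper is arranged as follows. Section 2 gives the assumptions. Section 3 constructs the localization operators. Section 4 treats $H^\sigma_{00}(\Omega)$ and traces for an arbitrary closed set. Sections 5 and 6 prove Theorems \ref{B} and \ref{C}, and Section 7 proves Theorem \ref{D}. Section 8 contains examples. Section 9 treats the one-sided spaces and gives a counterexample without (\textbf{A2}).

\section{Preliminaries}

\subsection{The Laplacian and Sobolev spaces}
Let $(X,d)$ be a compact metric space with a Borel measure $\mu$, and let $L\ge0$ be a self-adjoint operator on the complex space $L^2=L^2(X,\mu)$. We write $\|\cdot\|$ for the norm of $L^2$ and for operator norms on it. The following is assumed throughout.\vspace{0.1cm}

\noindent(\textbf{A1}): \textit{There are $\alpha,\beta,\gamma>0$ such that $\mu(B(x,r))\asymp r^\alpha$ for $0<r\le1$, and $P_t=e^{-tL}$ has a kernel with
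\[
|p_t(x,y)|\le Ct^{-\alpha/\beta}\exp\big(-c(d(x,y)^\beta/t)^\gamma\big),\qquad 0<t\le1 .
\]}

Let $H^\sigma$, $\sigma\in\mathbb R$, be the Hilbert scale with norms $\|(1+L)^{\sigma/2}f\|$, and let $H^\infty=\bigcap_\sigma H^\sigma$. We always write
\[
\kappa=\beta/2,\qquad s=\kappa\sigma,\qquad \|f\|_{\sigma,r}=\|(1+r^\beta L)^{\sigma/2}f\| .
\]
For $\sigma\ge0$, the quantity $r^{-s}\|f\|_{\sigma,r}$ increases as $r$ decreases. Constants may depend on the orders involved, but never on points, scales or the functions being estimated. ``For small $r$'' means for $r$ below such a constant. We use the standard theorems of interpolation theory \cite{BL}, and the fact that $[\cdot,\cdot]_\theta=(\cdot,\cdot)_{\theta,2}$ for Hilbert couples.

Schur's test gives, for Borel sets $Z,Z'$,
\begin{equation}\label{DG}
\|1_ZP_t1_{Z'}\|\le C\exp\big(-c(d(Z,Z')^\beta/t)^\gamma\big),\qquad t>0.
\end{equation}
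Since $Lf=\lim_{t\to0}(f-P_tf)/t$, it follows that $L$ is \textit{local}: if $f\in H^2$ vanishes on an open set, then so does $Lf$. The bound on $p_t$ also shows that $H^\infty\subset L^\infty$ and that $H^2$ is compactly embedded in $L^2$. Finally, for small $r$,
\begin{equation}\label{FK}
\|f\|\lesssim r^\beta\|Lf\|\quad\text{if $f\in H^2$ is supported in a set of diameter at most $r$.}
\end{equation}
Indeed, $\|f\|^2-t\langle Lf,f\rangle\le\langle P_tf,f\rangle\le Ct^{-\alpha/\beta}r^\alpha\|f\|^2$, and we take $t$ to be a large multiple of $r^\beta$.

\begin{definition}
For $U$ open and $k\ge1$, let $\cH_k(U)$ be the space of $h\in L^2(U)$ such that $\langle h,L^kf\rangle=0$ for all $f\in H^{2k}$ with compact support in $U$. Such functions are called multiharmonic.
\end{definition}

The space $\cH_k(U)$ is closed in $L^2(U)$ and increases with $k$.

Fix a nonempty closed set $F$, and let $\Omega,\delta,F_r,\ord,\ord_x$ be as in the introduction. We identify $L^2(\Omega)$ with the functions that vanish a.e.\ on $F$. For $s>0$ we set $\delta^{-s}=\infty$ on $F$ and $0\cdot\infty=0$, so that
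\begin{equation}\label{weight}
\|\delta^{-s}f\|^2\asymp\|f\|^2+\sum_{n\ge0}2^{2ns}\|f\|^2_{L^2(F_{2^{-n}})}.
\end{equation}

\begin{definition}
Let $\cD(\Omega)$ consist of the functions in $H^\infty$ that vanish near $F$. For $\sigma\ge0$, let $H^\sigma_0(\Omega)$ be its closure in $H^\sigma$, and let
\[
H^\sigma_{00}(\Omega)=\{f\in H^\sigma\cap L^2(\Omega):\delta^{-s}f\in L^2\},
\]
with squared norm $\|f\|_{H^\sigma}^2+\|\delta^{-s}f\|^2$. The set of critical orders is $\cC=\{\sigma>0:H^\sigma_0(\Omega)\ne H^\sigma_{00}(\Omega)\}$.
\end{definition}

We will need Ehrling's lemma in the following form.

\begin{lemma}\label{ehrling}
Let $A$ be a compact operator between Hilbert spaces, and let $\nu$ be a continuous norm on its domain. For every $\varepsilon>0$ we have $\|Ah\|\le\varepsilon\|h\|+C_\varepsilon\nu(h)$.
\end{lemma}
\begin{proof}
Otherwise there are unit vectors $h_n$, converging weakly to some $h$, with $\nu(h_n)\to0$ and $\|Ah_n\|>\varepsilon$. Weak lower semicontinuity gives $\nu(h)=0$. Thus $h=0$ and $Ah_n\to0$, a contradiction.
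\end{proof}

\subsection{Closed sets of finite type}
A homeomorphism $\pi:U\to U'$ between open subsets of $X$ is a \textit{similarity} if it multiplies $\mu$ by a positive constant, and $h\mapsto h\circ\pi$ maps $\cH_k(\pi O)$ onto $\cH_k(O)$ for all $k$ and all open $O\subset U$.

We use a version of the graph directed constructions of \cite{MW}. Consider a finite directed graph, with loops and multiple edges allowed. Each vertex $a$ carries an open set $U_a$ that meets $F$. Each edge $e$ from $a$ to $b$ carries a number $\rho_e\in(0,1)$ and a similarity
\[
\pi_e:U_b\to U_e,\qquad\text{where }\ \overline{U_e}\subset U_a,\quad \pi_e(F\cap U_b)=F\cap U_e .
\]
For a path $w=e_1\cdots e_n$ ending at $b$, put $\pi_w=\pi_{e_1}\circ\cdots\circ\pi_{e_n}$, $U_w=\pi_wU_b$ and $\rho_w=\rho_{e_1}\cdots\rho_{e_n}$. The empty path at each vertex is allowed. Let $J_w:L^2(U_w)\to L^2(U_b)$ be the positive multiple of $u\mapsto u\circ\pi_w$ that is unitary. We say that $F$ is \textit{of finite type} if the following holds.\vspace{0.1cm}

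\noindent(\textbf{A2}): \textit{There is such a graph for which}

(i) \textit{$d(\pi_wx,\pi_wy)\asymp\rho_wd(x,y)$, uniformly in $w$;}

(ii) \textit{a ball of radius $r$ meets $U_w$ for at most $C$ paths $w$ with $r/2<\rho_w\le r$;}

(iii) \textit{for $x\in F$ and small $r$, we have $B(x,r)\subset U_w$ for some $w$ with $\rho_w\asymp r$.}\vspace{0.1cm}

Call a family of sets \textit{almost disjoint} if it splits into a bounded number of disjoint subfamilies. Balls of radius $Cr$ with $r$-separated centers are almost disjoint. By (i) and (ii), so are the sets $U_w$ with $\rho_w\asymp r$.

Let $\Lambda_r=\{w:c_0r\le\rho_w\le r/c_0\}$. By (iii), we can fix $c_0$ so that, for small $r$, every ball $B(x,2r)$ with $x\in F$ lies in $U_{we}$ for some $w\in\Lambda_r$ and some edge $e$. Fix also a power of two $C_0\ge128$ such that $\diam U_w\le C_0r$ for $w\in\Lambda_r$. Then, by (i),
\begin{equation}\label{cover}
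F_{\theta r}\subset\bigcup_{w\in\Lambda_r}\bigcup_e\pi_w(U_e\cap F_{C\theta})\quad(0<\theta\le1),\qquad \bigcup_{w\in\Lambda_r}U_w\subset F_{C_0r},
\end{equation}
where $e$ runs over the edges that can follow $w$.

\section{Localization in $H^\sigma(X)$}

A bounded operator $T$ on $L^2$ has \textit{propagation at most $r$} if $1_ZT1_{Z'}=0$ whenever $d(Z,Z')>r$. Propagation is preserved by adjoints and is subadditive under composition. Finite speed of the wave equation, which is the usual source of such operators, is not available on fractals.

The constructions below use only \eqref{DG} and the doubling property of $d$. Both are unchanged when $(d,L)$ is replaced by $(d/r,r^\beta L)$, and we call this replacement \textit{rescaling}. An operator is \textit{smoothing} if it is bounded from $H^{-N}$ to $H^N$ for all $N$. Fix a smooth function $\varphi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$.

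\subsection{Two lemmas}
The first lemma is a standard estimate, and we include a short proof.

\begin{lemma}\label{offdiag}
For $\psi\in C_c^\infty([0,\infty))$ and every $N$,
\[
\|1_Z\psi(tL)1_{Z'}\|\le C_{N,\psi}\big(1+d(Z,Z')^\beta/t\big)^{-N}.
\]
\end{lemma}
\begin{proof}
We may assume $R=d(Z,Z')^\beta/t\ge1$. Write $\psi(\lambda)=g(e^{-\lambda})$ with $g\in C^\infty[0,1]$. By Jackson's theorem there are polynomials $q_n$ of degree at most $n$ with $\sup_{[0,1]}|g-q_n|=O(n^{-M})$ for every $M$. They are uniformly bounded on $[0,1]$, so their coefficients are $O(C^n)$. Applying \eqref{DG} to the terms of $q_n(P_t)$ gives
\[
\|1_Z\psi(tL)1_{Z'}\|\lesssim n^{-M}+C^n\exp\big(-c(R/n)^\gamma\big).
\]
Take $n=\lceil R^{\gamma/(2+2\gamma)}\rceil$ and $M$ large.
\end{proof}

The next proof truncates and smooths alternately, an idea taken from \cite{RST}. We smooth with spectral cutoffs instead of the heat semigroup. Each cutoff then acts as the identity on the output of the previous step, and the errors become negligible in every norm.

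\begin{lemma}\label{finiteprop}
Let $\psi\in C_c^\infty([0,\infty))$ and $0<t\le r^\beta$. There is an operator $\Psi$ of propagation at most $r$ such that, for every integer $N\ge0$,
\[
\big\|(1+tL)^N\big(\Psi-\psi(tL)\big)(1+tL)^N\big\|\le C_{N,\psi}(t/r^\beta)^N .
\]
\end{lemma}
\begin{proof}
Rescale so that $t=1\le r$, and put $\rho=r/8$. Choose $b$ such that $\psi$ is supported in $[0,b]$, and let $Q_j=\varphi(2^{1-j}L/b)$ for $j\ge1$. Partition $X$ into Borel pieces indexed by a maximal $\rho$-separated set, each piece lying within distance $\rho$ of its index point.

Fix a piece $Z$. Let $Z_0=Z$, and let $Z_j$ be the closed neighborhood of $Z$ of radius $\rho\sum_{i=1}^ji^{-2}$. Define
\[
T_0=\psi(L)1_Z,\qquad T_j=Q_j1_{Z_j}T_{j-1}.
\]
Then $\|T_j\|\le\|\psi\|_\infty$ and $Q_jT_{j-1}=T_{j-1}$. Hence
\[
T_j-T_{j-1}=-Q_j1_{X\setminus Z_j}T_{j-1}.
\]
The sets $X\setminus Z_j$ and $Z_{j-1}$ are at distance at least $\rho j^{-2}$. So Lemma \ref{offdiag} gives $\|1_{X\setminus Z_j}T_{j-1}\|\lesssim(2^jr^\beta)^{-M}$ for every $M$. Also $\|(1+L)^NQ_j\|\lesssim2^{jN}$. Thus $T_j$ converges to an operator $T_Z=T_Z1_Z$, whose values are supported within distance $2\rho$ of $Z$, and
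\[
\|(1+L)^N(T_Z-\psi(L)1_Z)\|\lesssim r^{-M}\quad\text{for all }M,N.
\]
For any two pieces $Z,Z'$ we deduce
\[
\|1_{Z'}(1+L)^N(T_Z-\psi(L)1_Z)\|\lesssim r^{-M}\big(1+d(Z,Z')/r\big)^{-M}.
\]
If $d(Z,Z')\le3\rho$, this is the previous bound. Otherwise $T_Z$ contributes nothing, because $L$ is local, and we apply Lemma \ref{offdiag} to $(1+\lambda)^N\psi(\lambda)$.

The operator $T=\sum_ZT_Z$ has propagation at most $r/2$. By doubling and Schur's test, $D=T-\psi(L)$ satisfies $\|(1+L)^ND\|\lesssim r^{-M}$ for all $M,N$. The same construction for $\varphi(\cdot/b)$ gives an operator $T'=Q_1+D'$. Set $\Psi=TT'^*$. Then $\Psi-\psi(L)=DQ_1+\psi(L)D'^*+DD'^*$, and each term satisfies the required bound.
\end{proof}

\subsection{A parametrix}
From now on $k\ge1$ is an integer, which will always be chosen with $2k>\sigma$, and we write $\cH=\cH_k$.

\begin{proposition}\label{parametrix}
For $0<r\le1$ there are operators $S_r,G_r$ of propagation at most $r$ such that $I=S_r+G_r(r^\beta L)^k$ and the following hold.

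(a). $\|S_rf\|_{\sigma',r}\lesssim\|f\|_{\sigma,r}$ and $\|G_rf\|_{\sigma+2k,r}\lesssim\|f\|_{\sigma,r}$ for all real $\sigma,\sigma'$.

(b). $\|f-S_rf\|_{\sigma,r}\lesssim r^s\|f\|_{H^\sigma}$ for $0\le\sigma\le2k$. If $0\le\sigma<2k$ and $f\in H^\sigma$, then $S_rf\to f$ in $H^\sigma$ as $r\to0$.

(c). If $h\in L^2$ and $h|_U\in\cH(U)$, then $S_rh=h$ on $\{x:d(x,X\setminus U)>r\}$.

(d). If $\overline{U'}\subset U$, then the restriction map $\cH(U)\to L^2(U')$ is compact.
\end{proposition}
\begin{proof}
Rescale so that $r=1$. With $\psi(\lambda)=\lambda^{-k}(\varphi(\lambda)-\varphi(2\lambda))$ we have
\[
g(\lambda):=\lambda^{-k}(1-\varphi(\lambda))=\sum_{m\ge1}2^{-mk}\psi(2^{-m}\lambda).
\]
Let $\Psi_m$ be the operator of Lemma \ref{finiteprop} for $t=2^{-m}$, and put $G=\sum_m2^{-mk}\Psi_m$. Then $G-g(L)$ is smoothing, and hence so is
\[
S:=I-GL^k=\varphi(L)-(G-g(L))L^k .
\]
This gives (a). The operator $G^*$ maps $L^2$ into $H^{2k}$ and has propagation at most $1$. By locality, $S^*=I-L^kG^*$ has propagation at most $1$. If $f$ is supported in a compact subset of the set in (c), then $G^*f$ has compact support in $U$. Therefore $\langle h-Sh,f\rangle=\langle h,L^kG^*f\rangle=0$, which proves (c).

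Returning to the original scale, (a) gives
\[
\|f-S_rf\|_{\sigma,r}\lesssim\|(r^\beta L)^kf\|_{\sigma-2k,r}\le r^s\|L^{\sigma/2}f\|,\qquad 0\le\sigma\le2k.
\]
So the operators $S_r$ are uniformly bounded on $H^\sigma$, and $\|f-S_rf\|_{H^\sigma}=O(r^{\kappa(2k-\sigma)})$ for $f\in H^{2k}$. This proves (b). Part (d) follows from (c), because $S_r$ is compact on $L^2$.
\end{proof}

\subsection{Partitions of unity}

\begin{theorem}\label{partition}
For $0<r\le1$ there is a linear map $a\mapsto M_r(a)$ from bounded Borel functions to operators, such that $M_r(1)=I$,
\[
\|M_r(a)f\|_{\sigma,r}\le C_\sigma\|a\|_\infty\|f\|_{\sigma,r}\qquad\text{for all }\sigma\in\mathbb R,
\]
and $M_r(a)=1_ZM_r(a)1_Z$, where $Z$ is the closed $r$-neighborhood of the support of $a$.
\end{theorem}
\begin{proof}
It suffices to prove this with a $Cr$-neighborhood, and we rescale so that $r=1$. Choose real functions $\psi_0\in C_c^\infty([0,\infty))$ and $\psi_m=\psi(2^{-m}\cdot)$, $m\ge1$, with $\psi\in C_c^\infty((0,\infty))$ and $\sum_{m\ge0}\psi_m^2=1$. Let $\Psi_m$ approximate $\psi_m(L)$ as in Lemma \ref{finiteprop}, with propagation at most $1$, and put
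\[
M'(a)=\sum_{m\ge0}\Psi_m\,a\,\Psi_m .
\]
This differs by a smoothing operator from $\sum_m\psi_m(L)a\psi_m(L)$, which is bounded on every $H^\sigma$ by the spectral theorem. In particular, $R=I-M'(1)$ is smoothing and has propagation at most $2$.

It remains to distribute $R$. For $j\ge0$, let $\tilde Q_j$ approximate $\varphi(2^{-j}L)$ with propagation at most $2^{-j/(2\beta)}$. The error has norm $O(2^{-jM})$ from $H^{-N}$ to $H^N$, for all $M,N$. Set $W_0=I$ and $W_{j+1}=(I-\tilde Q_j)W_j$. These operators have uniformly bounded propagation. They are uniformly bounded on each $H^{2N}$, since $I-\tilde Q_j$ has norm at most $1+C2^{-j}$ there. Moreover, $I-\tilde Q_j$ has norm $O(2^{-jN})$ from $H^{2N}$ to $L^2$. Hence $W_jR$ has norm $O(2^{-jM})$ from $H^{-N}$ to $L^2$, for all $M,N$. It follows that the series in
\[
M(a)=M'(a)+\sum_{j\ge0}\tilde Q_j\,a\,W_jR
\]
is smoothing, with bounds proportional to $\|a\|_\infty$. For $a=1$ the series equals $\sum_j(W_j-W_{j+1})R=R$. The support property holds for each term.
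\end{proof}

Theorem \ref{A} follows by taking $M_i=M_r(a_i)$, where $\{a_i\}$ is a continuous partition of unity subordinate to the cover and $r$ is small.

\section{Boundary behavior along an arbitrary closed set}

Assumption (\textbf{A2}) is not used in this section.

\subsection{The spaces $H^\sigma_{00}(\Omega)$}

\begin{theorem}\label{H00}
(a). The spaces $H^\sigma_{00}(\Omega)$, $\sigma\ge0$, form a complex interpolation scale, and $\cD(\Omega)$ is dense in each of them. In particular, $H^\sigma_{00}(\Omega)\subset H_0^\sigma(\Omega)$.

(b). If $f\in H^\sigma$ and $\|\delta^{-s}f\|_{L^2(\Omega)}<\infty$, then $1_\Omega f\in H^\sigma_{00}(\Omega)$, with norm at most $C(\|f\|_{H^\sigma}+\|\delta^{-s}f\|_{L^2(\Omega)})$.
\end{theorem}
\begin{proof}
For $f\in L^2$ put
\begin{equation}\label{gr}
g_r=S_r(1_{\{\delta>2r\}}f)\in\cD(\Omega).
\end{equation}
This function vanishes on $\{\delta<r\}$ and tends to $1_\Omega f$ in $L^2$, which gives density for $\sigma=0$.

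Let $0<\sigma<2k$ and let $f$ be as in (b). Put $\omega_r=\|\min(1,r^\beta L)^kf\|$. Splitting the spectrum at $r^{-\beta}$ and using Proposition \ref{parametrix}(a), we get
\[
\|f-S_rf\|+\|(r^\beta L)^kS_rf\|\lesssim\omega_r .
\]
Now $g_r=S_rf$ on $\{\delta>3r\}$, while $g_r=S_r(1_{\{2r<\delta\le5r\}}f)$ on $\{\delta<4r\}$. By locality,
\[
\|1_\Omega f-g_r\|+r^{k\beta}\|L^kg_r\|\lesssim\omega_r+\|f\|_{L^2(\Omega\cap F_{5r})}.
\]
With $m_r=\min(1,r/\delta)^{k\beta}$, we also have
\[
r^{k\beta}\|\delta^{-k\beta}g_r\|=\|m_rg_r\|\le\|1_\Omega f-g_r\|+\|m_rf\|_{L^2(\Omega)}.
\]
Let $\mathsf Z$ be the closure of $\cD(\Omega)$ in $H^{2k}_{00}(\Omega)$. We have shown that the $K$-functional of the couple $(L^2(\Omega),\mathsf Z)$ satisfies
\[
K(r^{k\beta},1_\Omega f)\lesssim\omega_r+\|m_rf\|_{L^2(\Omega)}.
\]
Square this and integrate over $(0,1)$ against $r^{-2s-1}dr$. We find that $1_\Omega f$ belongs to $(L^2(\Omega),\mathsf Z)_{\sigma/2k,2}$, with the bound in (b). On the other hand, this space embeds in both $H^\sigma$ and $L^2(\Omega,\delta^{-2s}\mu)$, by interpolating the embeddings at the endpoints. Hence it equals $H_{00}^\sigma(\Omega)$. The density and reiteration theorems now give (a), since $k$ is arbitrary.
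\end{proof}

By (a) and the open mapping theorem, $\sigma\notin\cC$ if and only if \textit{Hardy's inequality} $\|\delta^{-s}g\|\lesssim\|g\|_{H^\sigma}$ holds for $g\in\cD(\Omega)$.

\subsection{Local approximation and traces}
We measure smoothness along $F$ by packings, following Brudnyi \cite{Br}, with multiharmonic functions in place of polynomials.

\begin{definition}\label{defE}
For $U$ open and $u\in L^2(U)$, let
\[
E_r(u;U)^2=\sup\sum_i\dist_{L^2(O_i)}\big(u,\cH(O_i)\big)^2,
\]
where the supremum is over finite families of disjoint open sets $O_i\subset U$ that meet $F$ and have diameter at most $r$. Put
\[
[u]_{\sigma,r,U}^2=\sum_{j\ge0}2^{2js}E_{2^{-j}r}(u;U)^2,\qquad N_{\sigma,r}(u;U)=\|u\|_{L^2(U)}+[u]_{\sigma,r,U}.
\]
We omit $U$ when $U=X$.
\end{definition}

The seminorm $[u]_{\sigma,r,U}$ vanishes on $\cH(U)$ and increases with $\sigma$, $r$ and $U$. Its square is superadditive over disjoint sets $U$. Also $E_r(u;U)\le\|u\|_{L^2(U\cap F_r)}$, so changing $r$ by a bounded factor changes $N_{\sigma,r}$ by a bounded factor.

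\begin{lemma}\label{approx}
(a). Let $0<\sigma<2k$. For small $r$ we have $[f]_{\sigma,r}\lesssim r^s\|L^{\sigma/2}f\|$. Hence $N_{\sigma,r}(f)\lesssim\|f\|_{\sigma,r}$ for $r\le1$.

(b). For $r\le1$ there is a linear map $D_r:L^2\to H^{2k}$ such that $D_ru=(S_{r/2}-S_r)u$ on $F_r$, and
\[
\|D_ru\|_{2k,r}+\|u-S_ru\|_{L^2(F_r)}\lesssim E_{10r}(u).
\]
\end{lemma}
\begin{proof}
(a). The orthogonal complement of $\cH(O)$ in $L^2(O)$ is the closure of the functions $L^kg$, with $g\in H^{2k}$ compactly supported in $O$. If $\diam O\le r$ and $f\in H^{2k}$, then $k$ applications of \eqref{FK} give
\[
|\langle f,L^kg\rangle|=|\langle L^kf,g\rangle|\lesssim r^{k\beta}\|L^kf\|_{L^2(O)}\|L^kg\|.
\]
Thus $E_r(f)\lesssim r^{k\beta}\|L^kf\|$. Since also $E_r(f)\le\|f\|$, splitting the spectrum gives $E_r(f)\lesssim\|\min(1,r^\beta L)^kf\|$ for all $f\in L^2$. Now sum over the scales $2^{-j}r$ with the spectral theorem.

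(b). Put $g=(S_{r/2}-S_r)u$ and
\[
D_ru=S_r(1_{F_{2r}}g)+G_r\big(1_{F_{2r}}(r^\beta L)^kg\big).
\]
By Proposition \ref{parametrix}, $D_ru=g$ on $F_r$, and $\|D_ru\|_{2k,r}$ is controlled by the norms of $g$ and $(r^\beta L)^kg$ in $L^2(F_{2r})$. Let $\{x_i\}$ be a maximal $r$-separated subset of $F$, let $B_i=B(x_i,5r)$, and let $h_i$ be the orthogonal projection of $u$ onto $\cH(B_i)$. The balls $B(x_i,3r)$ cover $F_{2r}$. On $B(x_i,3r)$, the functions $g$, $L^kg$ and $u-S_ru$ do not change when $u$ is replaced by $1_{B_i}(u-h_i)$. So the square of the left side in (b) is at most $C\sum_i\|u-h_i\|_{L^2(B_i)}^2\lesssim E_{10r}(u)^2$.
\end{proof}

The following trace theorem describes $H^\sigma/H^\sigma_{00}(\Omega)$ through approximation along $F$ alone. The operator $\mathcal R$ plays the role of the recovering map of \cite{CQ}.

\begin{theorem}\label{trace}
Let $0<\sigma<2k$ and $u\in L^2$. There exists $f\in H^\sigma$ with $\delta^{-s}(u-f)\in L^2$ if and only if $[u]_{\sigma,1}<\infty$. In that case one can take $f=\mathcal Ru:=S_1u+\sum_{n\ge0}D_{2^{-n}}u$, and
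\[
\|\mathcal Ru\|_{H^\sigma}+\|\delta^{-s}(u-\mathcal Ru)\|\lesssim N_{\sigma,1}(u).
\]
\end{theorem}
\begin{proof}
Necessity follows from Lemma \ref{approx}(a) and \eqref{weight}. Conversely, the $J$-method for the couple $(L^2,H^{2k})$ gives
\[
\Big\|\sum_nD_{2^{-n}}u\Big\|_{H^\sigma}^2\lesssim\sum_n2^{2ns}\|D_{2^{-n}}u\|^2_{2k,2^{-n}}\lesssim N_{\sigma,1}(u)^2.
\]
On $F_{2^{-n}}$ we have $\mathcal Ru-u=(S_{2^{-n}}u-u)+\sum_{m\ge n}D_{2^{-m}}u$. Hence $\|\mathcal Ru-u\|_{L^2(F_{2^{-n}})}\lesssim\sum_{m\ge n}E_{10\cdot2^{-m}}(u)$. Young's inequality for sequences and \eqref{weight} finish the proof.
\end{proof}

\section{Hardy's inequality}

In Sections 5 to 7 we assume (\textbf{A2}).

\subsection{A lemma on trees}
Suppose that each vertex $a$ of the graph carries a Hilbert space $\mathsf H_a$, and that each edge $e$ from $a$ to $b$ carries a compact operator $A_e:\mathsf H_a\to\mathsf H_b$. Let $\cW_0$ be a set of paths none of which extends another, and let $\cW\supset\cW_0$ be the set of all their extensions. Consider families $\xi=(\xi_w)_{w\in\cW}$, where $\xi_w$ belongs to the space at the last vertex of $w$. Define $\eta$ by
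\begin{equation}\label{eta}
\eta_w=\xi_w\quad(w\in\cW_0),\qquad \eta_{we}=\xi_{we}-\rho_e^{-s}A_e\xi_w\quad(w\in\cW).
\end{equation}

\begin{lemma}\label{tree}
There is a closed discrete set $\Sigma\subset\mathbb R$ such that $\|\xi\|_{\ell^2}\le C_\sigma\|\eta\|_{\ell^2}$ whenever $\sigma\notin\Sigma$ and $\xi\in\ell^2$. Both $\Sigma$ and $C_\sigma$ are independent of $\cW_0$, and $C_\sigma$ is locally bounded outside $\Sigma$.
\end{lemma}
\begin{proof}
We use an indefinite Lyapunov form, as in the theory of exponential dichotomies \cite{DK}. On the Banach space $\bigoplus_a\mathcal L(\mathsf H_a)$ define
\[
(\Phi_\sigma\Theta)_a=\sum_{e:a\to b}\rho_e^{-\beta\sigma}A_e^*\Theta_bA_e,\qquad\sigma\in\mathbb C,
\]
where the sum is over all edges leaving $a$. Approximating each $A_e$ by operators of finite rank shows that $\Phi_\sigma$ is compact. It is entire in $\sigma$, and its norm tends to $0$ as $\sigma\to-\infty$. By the analytic Fredholm theorem \cite{St}, $\Phi_\sigma-I$ is invertible outside a closed discrete subset of $\mathbb C$. Let $\Sigma$ consist of the real points of this subset.

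For real $\sigma\notin\Sigma$, solve $(\Phi_\sigma\Theta)_a-\Theta_a=I$ for all $a$. The norm of $\Theta$ is locally bounded in $\sigma$. By \eqref{eta},
\begin{align*}
\|\xi\|_{\ell^2}^2&=\sum_{w\in\cW}\langle(\Phi_\sigma\Theta)\xi_w,\xi_w\rangle-\sum_{w\in\cW}\langle\Theta\xi_w,\xi_w\rangle\\
&=\sum_{w\in\cW}\big(\langle\Theta(\xi_w-\eta_w),\xi_w-\eta_w\rangle-\langle\Theta\xi_w,\xi_w\rangle\big)
\le\|\Theta\|\big(2\|\xi\|_{\ell^2}\|\eta\|_{\ell^2}+\|\eta\|_{\ell^2}^2\big).
\end{align*}
The lemma follows.
\end{proof}

\subsection{The local and global inequalities}
Take $\mathsf H_a=\cH(U_a)$ and $A_eh=J_e(h|_{U_e})$. These operators are compact by Proposition \ref{parametrix}(d). Let $\Sigma_k$ be the finite set $\Sigma\cap(0,2k)$.

Given a function $u$, let $h_w$ be the orthogonal projection of $u|_{U_w}$ onto $\cH(U_w)$, and put $\xi_w=\rho_w^{-s}J_wh_w$. Then
\begin{equation}\label{increment}
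\|\eta_{we}\|=\rho_{we}^{-s}\|h_{we}-h_w\|_{L^2(U_{we})}\le\rho_{we}^{-s}\|u-h_w\|_{L^2(U_w)}.
\end{equation}

\begin{proposition}\label{localhardy}
Let $\sigma\in(0,2k)\setminus\Sigma_k$, let $x\in F$, let $r$ be small, and put $B=B(x,2r)$. If $u\in L^2(B)$ vanishes in a neighborhood of $F\cap B$, then
\[
\|(r/\delta)^su\|_{L^2(B(x,r))}\lesssim N_{\sigma,r}(u;B).
\]
\end{proposition}
\begin{proof}
Fix $c\in(0,1)$ such that $\diam U_w\le\rho_w/(2c)$ for all $w$. Let $\cW_0$ consist of the paths $w$ such that $U_w$ meets $B(x,r)$ and $\rho_w\le cr$, while $\rho_{w'}>cr$ for every proper initial segment $w'$ of $w$. There are boundedly many of them, and they satisfy $\rho_w\asymp r$.

For $w\in\cW$, the set $U_w$ lies in $B(x,3r/2)$ and meets $F$. By compactness, $u=0$ on $U_w$ for all but finitely many $w\in\cW$. So $\xi\in\ell^2$. Grouping the paths by the dyadic size of $\rho_w$ and using almost disjointness, we obtain
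\[
\sum_{w\in\cW}\rho_w^{-2s}\|u-h_w\|^2_{L^2(U_w)}\lesssim r^{-2s}[u]^2_{\sigma,r,B}.
\]
By \eqref{increment} and Lemma \ref{tree}, $\|\xi\|_{\ell^2}\lesssim r^{-s}N_{\sigma,r}(u;B)$. Therefore
\[
\sum_{w\in\cW}(r/\rho_w)^{2s}\|u\|^2_{L^2(U_w)}\lesssim N_{\sigma,r}(u;B)^2.
\]
By (iii), there is $c'>0$ such that each $y\in B(x,r)$ with $0<\delta(y)\le c'r$ lies in some $U_w$ with $w\in\cW$ and $\rho_w\asymp\delta(y)$. On the rest of $B(x,r)$, either $r/\delta$ is bounded or $u=0$.
\end{proof}

\begin{theorem}\label{hardy}
For each $k$, the set $\cC\cap(0,2k)$ is finite. Moreover, $\ord f\ge\sigma$ for every $f\in H_0^\sigma(\Omega)$.
\end{theorem}
\begin{proof}
Cover $F$ by finitely many small balls. Proposition \ref{localhardy} and Lemma \ref{approx}(a) give Hardy's inequality for $\sigma\in(0,2k)\setminus\Sigma_k$. If $f\in H_0^\sigma(\Omega)$, then $f\in H_0^\tau(\Omega)=H^\tau_{00}(\Omega)$ for all noncritical $\tau\in(0,\sigma)$. Hence $\ord f\ge\sigma$.
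\end{proof}

\section{The Sobolev spaces $H^\sigma_0(\Omega)$}

\begin{theorem}\label{main}
For every $\sigma>0$, $H^\sigma_0(\Omega)=\{f\in H^\sigma:\ord f\ge\sigma\}$.
\end{theorem}

One inclusion is contained in Theorem \ref{hardy}. For the other, fix $\sigma\in(0,2k)$, which may be critical.

For $U$ open, consider the space of functions with $N_{\sigma,1}(u;U)<\infty$. Let $\cZ(U)$ be the closure in this space of its elements that vanish in a neighborhood of $F\cap U$, and put
\[
\cV(U)=\cH(U)\cap\cZ(U).
\]
The space $\cV(U)$ is closed in $L^2(U)$, since $N_{\sigma,r}(h;U)=\|h\|_{L^2(U)}$ for $h\in\cH(U)$. Both $\cZ$ and $\cV$ are preserved by restriction to smaller open sets. If $w$ ends at $b$, then (i) gives
\begin{equation}\label{transport}
N_{\sigma,1}(J_wu;U_b)\asymp N_{\sigma,\rho_w}(u;U_w).
\end{equation}
So $J_w$ maps $\cZ(U_w)$ onto $\cZ(U_b)$, and $\cV(U_w)$ onto $\cV(U_b)$.

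Let $\tau<\sigma$. Apply Proposition \ref{localhardy} at a positive order in $(\tau,\sigma)\setminus\Sigma_k$ and pass to the limit. For $x\in F$, small $r$, $0<\theta\le1$ and $u\in\cZ(B(x,2r))$, this gives
\begin{equation}\label{decay}
\|u\|_{L^2(B(x,r)\cap F_{\theta r})}\le C_\tau\theta^{\kappa\tau}N_{\sigma,r}\big(u;B(x,2r)\big).
\end{equation}

Define $Y_r(f)$ in the same way as $E_r(f)$ in Definition \ref{defE}, with $\cV(O_i)$ in place of $\cH(O_i)$. It increases with $r$, and $Y_r(f)\le\|f\|_{L^2(F_r)}$. We will bound $Y_r(f)$ by the distance from $f$ to $\cD(\Omega)$, and then bound that distance by $Y$ at other scales with a small constant.

\subsection{Two estimates}

\begin{lemma}\label{recursion}
Let $f,u\in L^2$ agree near $F$. For every $\varepsilon>0$ and all small $r$,
\[
Y_r(f)\le\varepsilon Y_{C_0r}(f)+C_\varepsilon\big([f]_{\sigma,C_0r}+N_{\sigma,r}(u)\big).
\]
\end{lemma}
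\begin{proof}
Assume that the right side is finite. For $h\in\cH(U_a)$, let $\nu(h)$ be the distance from $h$ to $\cZ(U_a)$ in the norm $N_{\sigma,1}(\cdot\,;U_a)$. This is a continuous seminorm with kernel $\cV(U_a)$. Apply Lemma \ref{ehrling} to $A_e$ on the orthogonal complement of $\cV(U_a)$ in $\cH(U_a)$. If $v$ is the projection of $h$ onto $\cV(U_a)$, we get
\[
\|h-v\|_{L^2(U_e)}\le\varepsilon\|h-v\|_{L^2(U_a)}+C_\varepsilon\nu(h).
\]
One constant $C_\varepsilon$ serves for all edges, because the graph is finite.

For $w\in\Lambda_r$, let $h_w$ and $v_w$ be the projections of $f|_{U_w}$ onto $\cH(U_w)$ and $\cV(U_w)$. Since $f-u\in\cZ(U_w)$, \eqref{transport} gives $\nu(J_wh_w)\lesssim N_{\sigma,r}(h_w-f+u;U_w)$. Hence
\[
\|f-v_w\|_{L^2(U_{we})}\le\varepsilon\|f-v_w\|_{L^2(U_w)}+C_\varepsilon\big(\|f-h_w\|_{L^2(U_w)}+[f]_{\sigma,r,U_w}+N_{\sigma,r}(u;U_w)\big).
\]
Every open set $O$ of diameter at most $r$ that meets $F$ lies in some $U_{we}$ with $w\in\Lambda_r$, and then $v_w|_O\in\cV(O)$. Thus $Y_r(f)^2\le\sum_{w,e}\|f-v_w\|^2_{L^2(U_{we})}$. Sum the squares of the previous inequality, use the almost disjointness of the sets $U_w$, and rename $\varepsilon$.
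\end{proof}

We regard $T\in H^{-\sigma}$ as a linear functional on $H^\sigma$. The spectral theorem gives
\begin{equation}\label{square}
\sum_{j\ge0}2^{-2js}\|T\|^2_{-2k,2^{-j}r}\lesssim\|T\|^2_{-\sigma,r}.
\end{equation}

\begin{lemma}\label{dual}
Let $T\in H^{-\sigma}$ vanish on $\cD(\Omega)$. For $f\in L^2$ and small $r$,
\[
|T(S_rf)|\lesssim Y_{C_0r}(f)\sum_{j\ge0}2^{-j(s+1/2)}\|T\|_{-2k,2^{-j}r}.
\]
\end{lemma}
\begin{proof}
By Theorem \ref{H00}, $T$ vanishes on every function of $H^{2k}$ that is zero near $F$. So Proposition \ref{parametrix} and Lemma \ref{approx}(b) give, for $u\in L^2$ and $t\le1$,
\begin{equation}\label{Tbounds}
\begin{aligned}
|T(S_tu)|&=|T(S_t1_{F_{2t}}u)|\lesssim\|T\|_{-2k,t}\|u\|_{L^2(F_{2t})},\\
|T(S_{t/2}u-S_tu)|&=|T(D_tu)|\lesssim\|T\|_{-2k,t}E_{10t}(u).
\end{aligned}
\end{equation}

Put $t_j=2^{-j}r$. Let $\{x_i\}$ be a maximal $r$-separated subset of $F$, and let $B_i=B(x_i,45r)$. Choose $C/r$-Lipschitz functions $0\le\phi_i\le1$ that vanish outside $B(x_i,12r)$ and sum to $1$ on $F_{10r}$. Let $v_i$ be the projection of $f|_{B_i}$ onto $\cV(B_i)$, and put $g=\sum_i\phi_iv_i$. With $Y=Y_{C_0r}(f)$, we have
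\begin{equation}\label{glue}
\sum_i\|f-v_i\|^2_{L^2(B_i)}\lesssim Y^2,\qquad\|f-g\|_{L^2(F_{2r})}\lesssim Y.
\end{equation}
The function $g$ need not belong to $H^\sigma$, but it is regular enough along $F$.\vspace{0.1cm}

\textit{Claim 1: $E_{10t_j}(g)\lesssim2^{-j(s+1/2)}Y$ for all $j\ge0$.}

Let $O$ be an open set of diameter at most $10t_j$ that meets $F$. Choose $l$ with $O\subset B(x_l,11r)\cap F_{10t_j}$. On $O$ we have $g=v_l+\sum_i\phi_i(v_i-v_l)$, where only the boundedly many $i$ with $d(x_i,x_l)<23r$ occur. Replacing each $\phi_i$ by its value at one point of $O$ produces an element of $\cH(O)$. Hence
\[
\dist_{L^2(O)}(g,\cH(O))\lesssim2^{-j}\sum_i\|v_i-v_l\|_{L^2(O)}.
\]
Sum the squares over a disjoint family of such sets $O$. Since $v_i-v_l\in\cV(B(x_l,22r))$, we may use \eqref{decay} with $\kappa\tau=s-\frac12$. We get
\[
E_{10t_j}(g)^2\lesssim2^{-2j}2^{-2j(s-1/2)}\sum_{d(x_i,x_l)<23r}\|v_i-v_l\|^2_{L^2(B(x_l,22r))},
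\]
and the claim follows from \eqref{glue}.\vspace{0.1cm}

\textit{Claim 2: $T(S_{t_j}g)\to0$ as $j\to\infty$.}

Fix $i$ and let $u\in\cZ(B_i)$. A set of diameter at most $10r$ on which $\phi_i\not\equiv0$ lies in $B(x_i,22r)$. Freezing $\phi_i$ and using \eqref{decay} as before, we find
\[
E_{10t_j}(\phi_iu)\lesssim E_{10t_j}(u;B_i)+2^{-j(s+1/2)}N_{\sigma,r}(u;B_i).
\]
By \eqref{Tbounds}, \eqref{square} and the Cauchy--Schwarz inequality, the functionals $u\mapsto T(S_{t_j}(\phi_iu))$ are bounded on $\cZ(B_i)$ uniformly in $j$. If $u$ vanishes near $F\cap B_i$, then $S_{t_j}(\phi_iu)\in\cD(\Omega)$ for large $j$. By density, the functionals tend to $0$ at every $u\in\cZ(B_i)$. Take $u=v_i$ and sum over the finitely many $i$.\vspace{0.1cm}

By Claim 2,
\[
T(S_rf)=T(S_r(f-g))-\sum_{j\ge0}T(S_{t_{j+1}}g-S_{t_j}g).
\]
The lemma follows from \eqref{Tbounds}, \eqref{glue} and Claim 1.
\end{proof}

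\subsection{Proof of Theorem \ref{main}}
Let $\|f\|_{H^\sigma}\le1$ and $\ord f\ge\sigma$. Write $r_n=2^{-n}$ and $C_0=2^q$, and put
\[
y_n=2^{ns}Y_{r_n}(f),\qquad d_n=2^{ns}\inf_{g\in\cD(\Omega)}\|f-g\|_{\sigma,r_n}.
\]
The hypothesis on $f$ gives $y_n=O(2^{\varepsilon n})$ for every $\varepsilon>0$. The main step is to show that $y_n$ is bounded.

Apply Lemma \ref{recursion} with $u=f-g$, and then Lemma \ref{approx}(a). For large $n$ we get
\begin{equation}\label{first}
y_n\le\tfrac14y_{n-q}+C_1(1+d_n).
\end{equation}

Next, let $T\in H^{-\sigma}$ vanish on $\cD(\Omega)$, and put
\[
b_m=\sum_{j\ge0}2^{-j/2}\,2^{-(m+j)s}\|T\|_{-2k,r_{m+j}}.
\]
Lemma \ref{dual} and \eqref{square} give, for large $m$ and $n$,
\begin{equation}\label{bm}
|T(S_{r_m}f)|\lesssim y_{m-q}b_m,\qquad\sum_{m\ge n}b_m^2\lesssim2^{-2ns}\|T\|^2_{-\sigma,r_n}.
\end{equation}
By duality, $d_n$ is the supremum of $|T(f)|$ over such $T$ with $\|T\|_{-\sigma,r_n}\le2^{ns}$. Given one of them and an integer $M\ge q$, there is $m\in[n+q,n+q+M]$ with $b_m\lesssim M^{-1/2}$. By Proposition \ref{parametrix}(b),
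\[
|T(f-S_{r_m}f)|\le2^{ns}\|f-S_{r_m}f\|_{\sigma,r_n}\le2^{ms}\|f-S_{r_m}f\|_{\sigma,r_m}\lesssim1.
\]
Therefore
\begin{equation}\label{second}
d_n\le C_2+C_2M^{-1/2}\max_{n\le m\le n+M}y_m,
\end{equation}
where $C_2$ does not depend on $M$.

Fix $M$ with $C_1C_2M^{-1/2}\le\frac14$. By \eqref{first} and \eqref{second},
\[
y_n\le\tfrac12\max_{m\ge0,\ |m-n|\le M}y_m+C_3 .
\]
After enlarging $C_3$, this holds for all $n\ge0$. If $\varepsilon>0$ and $2^{\varepsilon M}\le\frac32$, the finite number $y^*=\sup_n2^{-\varepsilon n}y_n$ satisfies $y^*\le\frac34y^*+C_3$. Letting $\varepsilon\to0$ gives $y_n\le4C_3$ for all $n$.

Finally, take any $T\in H^{-\sigma}$ that vanishes on $\cD(\Omega)$. By \eqref{bm}, $b_m\to0$, and hence $T(f)=\lim_mT(S_{r_m}f)=0$. The Hahn--Banach theorem shows that $f\in H^\sigma_0(\Omega)$.\qed

\subsection{The critical orders}

\begin{theorem}\label{critical}
(a). If $f\in H^{\sigma'}$ and $0<\ord f<\sigma'$, then $\ord f\in\cC$.

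(b). The set $\cC$ consists exactly of the values in $(0,\infty)$ taken by $\ord_xh$, where $x\in F$ and $h$ is multiharmonic in a neighborhood of $x$.
\end{theorem}
\begin{proof}
(a). Suppose that $\sigma=\ord f$ is not critical, and take $2k>\sigma'$. By Theorem \ref{main}, $f\in H_0^\sigma(\Omega)$. With $g_r$ as in \eqref{gr}, the function
\[
f-g_r=(f-S_rf)+S_r(1_{F_{2r}}f)
\]
lies in $H^\sigma_0(\Omega)$ and equals $f$ on $\{\delta<r\}$. Its norm in $H^\sigma$ is at most $Cr^{\kappa(\sigma'-\sigma)}\|f\|_{H^{\sigma'}}+Cr^{-s}\|f\|_{L^2(F_{2r})}$. Put
\[
z_n=2^{2ns}\|f\|^2_{L^2(F_{2^{-n}})},\qquad Z_n=\sum_{m\ge n}z_m<\infty.
\]
Hardy's inequality for $f-g_r$ with $2r=2^{-n}$ gives $Z_{n+2}\lesssim z_n+2^{-\varepsilon n}\|f\|^2_{H^{\sigma'}}$ for some $\varepsilon>0$. Since $z_{n+1}\le2^{2s}z_n$, we obtain
\[
Z_n\le C(Z_n-Z_{n+1})+C2^{-\varepsilon n}\|f\|^2_{H^{\sigma'}}.
\]
So $Z_n$ decays exponentially. This means $\ord f>\sigma$, a contradiction.

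(b). Let $\sigma=\ord_xh\in(0,\infty)$ and $0<\varepsilon<\min(\sigma,1/\beta)$. Take $k$ so large that $2k>\sigma+\varepsilon$ and $h\in\cH_k$ near $x$. Choose a ball $B(x,3r)$ in the domain of $h$ with $\ord(1_{B(x,3r)}h)>\sigma-\varepsilon$. Let $\phi$ be a Lipschitz function that equals $1$ on $B(x,r)$ and $0$ outside $B(x,2r)$, and put $u=\phi h$. Then $\ord u\in(\sigma-\varepsilon,\sigma]$.

Freezing $\phi$ gives $E_t(u)=O(t^{1+\kappa(\sigma-\varepsilon)})$, so $[u]_{\sigma+\varepsilon,1}<\infty$. Theorem \ref{trace} provides $f\in H^{\sigma+\varepsilon}$ with $\ord(f-u)\ge\sigma+\varepsilon$. Thus $\ord u=\ord f$, which is critical by (a). So $\cC$ meets $(\sigma-\varepsilon,\sigma]$ for all small $\varepsilon$, and Theorem \ref{hardy} gives $\sigma\in\cC$.

Conversely, suppose that $\sigma>0$ is not a value of $\ord_xh$. By what we have just proved, there is $\eta\in(0,\sigma)$ such that no such value lies in $[\sigma-\eta,\sigma+\eta]$. Take $2k>\sigma$. In the rest of the proof, $\cV$ and $Y$ are defined with the order $\sigma-\eta$ in place of $\sigma$.

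Let $v\in\cV(U_a)$ and $x\in F\cap U_a$. By \eqref{decay}, $\ord_xv\ge\sigma-\eta$, and hence $\ord_xv>\sigma+\eta$. For an edge $e$ leaving $a$, the compactness of $\overline{U_e}\cap F$ gives $\ord(1_{U_e}v)>\sigma+\eta$. By the uniform boundedness principle,
\[
\|v\|_{L^2(U_e\cap F_\theta)}\lesssim\theta^{s+\kappa\eta}\|v\|_{L^2(U_a)},\qquad v\in\cV(U_a),\ \theta>0.
\]
Let $g\in\cD(\Omega)$. Apply this estimate to $J_wv_w$, where $v_w$ is the projection of $g$ onto $\cV(U_w)$ and $w\in\Lambda_r$. By \eqref{cover}, for small $r$ and $\theta\le1$,
\begin{equation}\label{step}
\|g\|_{L^2(F_{\theta r})}\lesssim\theta^{s+\kappa\eta}\|g\|_{L^2(F_{C_0r})}+Y_{C_0r}(g).
\end{equation}
Consider the two sums
\[
I_1=\sum_{n\ge0}2^{2ns}\|g\|^2_{L^2(F_{2^{-n}})},\qquad I_2=\sum_{n\ge0}2^{2ns}Y_{2^{-n}}(g)^2,
\]
which have finitely many nonzero terms. Exchanging the order of summation shows that $\sum_n2^{2ns}[g]^2_{\sigma-\eta,2^{-n}}\lesssim[g]^2_{\sigma,1}$. So Lemma \ref{recursion}, with $u=0$ and $\varepsilon$ small, gives $I_2\le\frac12I_2+C\|g\|^2_{H^\sigma}$. Next, \eqref{step} with a small fixed dyadic $\theta$ gives $I_1\le\frac12I_1+C(I_2+\|g\|^2)$. By \eqref{weight}, Hardy's inequality holds. Thus $\sigma\notin\cC$.
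\end{proof}

\section{Interpolation}

\subsection{Nonnegative orders}

\begin{theorem}\label{int1}
For $0\le\sigma_0<\sigma_1$ and $0<\theta<1$, we have $[H_0^{\sigma_0}(\Omega),H_0^{\sigma_1}(\Omega)]_\theta=H_{00}^{\sigma_\theta}(\Omega)$.
\end{theorem}
\begin{proof}
Denote the left side by $\mathsf Z_\theta$. It contains $H_{00}^{\sigma_\theta}(\Omega)$ by Theorem \ref{H00}. It embeds in $H^{\sigma_\theta}$ and has $\cD(\Omega)$ as a dense subspace, so it is contained in $H_0^{\sigma_\theta}(\Omega)$. This proves the formula when $\sigma_\theta\notin\cC$. For general $\theta$, Theorem \ref{hardy} provides $0<\theta'<\theta<\theta''<1$ with $\sigma_{\theta'},\sigma_{\theta''}\notin\cC$. Reiteration between $\mathsf Z_{\theta'}$ and $\mathsf Z_{\theta''}$, together with Theorem \ref{H00}, finishes the proof.
\end{proof}

\noindent\textbf{Remark.} Let $L_{m,\Omega}$ be the Friedrichs extension of $L^m|_{\cD(\Omega)}$ in $L^2(\Omega)$. It is the operator of the Dirichlet problem for $L^m$, and its form domain is $H_0^m(\Omega)$. The theorem shows that the domain of $L_{m,\Omega}^{\theta/2}$ is $H_{00}^{m\theta}(\Omega)$ for $0<\theta<1$.

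\subsection{All real orders}

\begin{theorem}\label{int2}
If $\mu(F)=0$, then \eqref{allreal} holds for all real $\sigma_0<\sigma_1$ and $0<\theta<1$.
\end{theorem}
\begin{proof}
Similarities preserve ratios of measures, so \eqref{cover} gives $\mu(F_{tr})\lesssim\mu(F_{Ct})\mu(F_{C_0r})$ for $t\le1$ and small $r$. Since $\mu(F_{Ct})\to0$ as $t\to0$, iteration with a small fixed $t$ shows that $\ord1>0$. Functions in $H^\infty$ are bounded, so their order is at least $\ord1$. By Theorems \ref{main} and \ref{hardy},
\begin{equation}\label{small}
H^\varepsilon=H_0^\varepsilon(\Omega)=H^\varepsilon_{00}(\Omega)\quad\text{for all small }\varepsilon\ge0.
\end{equation}

The case $\sigma_0\ge0$ is the spectral theorem. The case $\sigma_1\le0$ follows from Theorem \ref{int1} by duality. Let $\sigma_0<0<\sigma_1$, and take a small $\varepsilon<\min(|\sigma_0|,\sigma_1)$. Consider the Hilbert scale that has $L^2$ at index $0$ and $H_0^{|\sigma_0|}(\Omega)$ at index $|\sigma_0|$. It has $H^{\sigma_0}(\Omega)$ at index $\sigma_0$. By Theorem \ref{int1} and \eqref{small}, it has $H^\varepsilon$ at index $\varepsilon$. So the nested spaces
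\[
\mathsf Z_1=H^{\sigma_0}(\Omega),\quad\mathsf Z_2=L^2,\quad\mathsf Z_3=H^\varepsilon,\quad\mathsf Z_4=H^{\sigma_1}
\]
satisfy $[\mathsf Z_1,\mathsf Z_3]_a=\mathsf Z_2$ and $[\mathsf Z_2,\mathsf Z_4]_b=\mathsf Z_3$, where $a=|\sigma_0|/(|\sigma_0|+\varepsilon)$ and $b=\varepsilon/\sigma_1$. Also $\mathsf Z_1\cap\mathsf Z_4$ is dense in $\mathsf Z_2$ and $\mathsf Z_3$. Wolff's theorem \cite{W} states that these conditions imply
\[
[\mathsf Z_1,\mathsf Z_4]_c=\mathsf Z_2,\qquad c=\frac{ab}{1-a+ab}=\frac{|\sigma_0|}{|\sigma_0|+\sigma_1}.
\]
Reiteration reduces the assertion to the two cases already proved.
\end{proof}

\section{Examples}

\subsection{Sierpi\'nski carpets}
Let $X=K\subset[0,1]^n$ be a generalized Sierpi\'nski carpet with length factor $\ell$ and contractions $G_1,\dots,G_N$. Equip it with the Euclidean metric and the normalized Hausdorff measure. Its Brownian motion satisfies (\textbf{A1}) with $\alpha=\log N/\log\ell$ and $\beta$ the walk dimension \cite{BB}. The associated regular local Dirichlet form $(\mathcal E,\mathcal F)$ is self-similar \cite{BBKT,Hi}. That is, a continuous function $u$ belongs to $\mathcal F$ if and only if all $u\circ G_i$ do, and for some constant $c>0$,
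\begin{equation}\label{selfsim}
\mathcal E(u)=c\sum_i\mathcal E(u\circ G_i).
\end{equation}
For an $\ell$-adic cube $Q\subset[0,1]^n$, let $Q^*$ be the open concentric cube with three times the side length.

\begin{proposition}\label{carpet}
Let $F\subset K$ be closed and nonempty. Suppose that the sets $F\cap Q^*$, transported by the homotheties taking $Q$ to $[0,1]^n$, take only finitely many values. Then $F$ is of finite type.
\end{proposition}
\begin{proof}
Let $Q$ be a cube of level $m$ that meets $F$, and put $U_Q=K\cap Q^*$. Define the type of $Q$ to be the transported copy of $F\cap Q^*$, together with the positions of the cubes of level $m$ in $\overline{Q^*}$ that are retained in the construction of $K$. There are finitely many types, and the type of $Q$ determines which of its children meet $F$ and what their types are.

If $Q$ and $Q'$ have the same type, the homothety between them maps $U_Q$ onto $U_{Q'}$, preserves $F$, and multiplies $\mu$ by a constant. By \eqref{selfsim}, it identifies $\mathcal F\cap C_c(U_Q)$ with $\mathcal F\cap C_c(U_{Q'})$ and multiplies the energy by a constant. By regularity and locality of the form, it identifies the compactly supported elements of $H^{2k}$ in the two sets, and it commutes with $L$ on them up to a constant. So it is a similarity.

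Take the types as vertices. Choose a cube $Q_a$ of each type $a$, with $[0,1]^n$ among them, and let $U_a=U_{Q_a}$. Each child $Q'$ of $Q_a$ of type $b$ gives an edge $e$ from $a$ to $b$, with $\rho_e=1/\ell$ and $\pi_e$ the homothety from $Q_b$ to $Q'$. The paths from $a$ correspond bijectively to the descendants $Q$ of $Q_a$ that meet $F$, with $U_w=U_Q$. Conditions (i)--(iii) follow.
\end{proof}

The hypothesis is preserved by finite unions. It holds for the attractor of any subfamily of the maps $G_i$. It also holds for $F=K\cap P$, where $P$ is defined by finitely many linear inequalities with rational coefficients. Indeed, an inequality $a\cdot x\le b$ with $a\in\mathbb Z^n$ and $b\in\mathbb Z$ is transported to $a\cdot x\le b'$ with $b'\in\mathbb Z$, and only finitely many of these hyperplanes meet $(-1,2)^n$.

\begin{theorem}
Let $K$ be a generalized Sierpi\'nski carpet and $F=K\cap\partial[0,1]^n$. Then Theorems \ref{A}--\ref{D} hold. If $N_F$ cells of level one meet a given face, then the smallest critical order is
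\[
\sigma_*=\frac{\log(N/N_F)}{\beta\log\ell},
\]
and $H_0^\sigma(\Omega)=H^\sigma(K)$ if and only if $\sigma\le\sigma_*$.
\end{theorem}
\begin{proof}
We have $\mu(F_{\ell^{-m}})\asymp(N_F/N)^m$, so $\ord1=\sigma_*$. The constant $1$ belongs to $H^\infty$. Smooth functions are bounded, and multiharmonic functions are locally bounded by Proposition \ref{parametrix}(c). Now apply Theorems \ref{main} and \ref{critical}.
\end{proof}

\subsection{P.c.f.\ sets}
The proof of Proposition \ref{carpet} applies to the Sierpi\'nski gasket with $F$ an edge. For $U_Q$ one takes the interior of the union of a cell and its neighbors.

To compare with \cite{CQ}, let $K$ satisfy the two standing assumptions of that paper, whose notation we use in this paragraph. Let $X$ consist of two copies of $K$ glued along $F=V_0$. In the resistance metric, our (\textbf{A1}) holds with $\alpha=d_H$ and $\beta=d_H+1$ \cite{Kum}. Our (\textbf{A2}) holds with one loop for each boundary address $\tau\dot w$. On each sheet, a multiharmonic function near the boundary point $p$ is a sum of generalized eigenfunctions of $A_w$. Conversely, each eigenfunction with nonzero eigenvalue extends evenly or oddly across $p$. This is because $\Delta^jh(p)$ and $\partial_n\Delta^{j'}h(p)$ scale by the factors $(r_w\mu_w)^j$ and $r_w(r_w\mu_w)^{j'}$, which are never equal. Theorem \ref{critical} therefore says that $\sigma$ is critical exactly when $r_w^{\sigma/2}\mu_w^{(\sigma-1)/2}$ is the modulus of an eigenvalue of $A_w$ at some boundary address. These are the orders found by Cao and Qiu.

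\subsection{Euclidean sets}
The proof of Proposition \ref{carpet} also applies on a flat torus, where multiharmonic functions are real analytic. For a coordinate hyperplane, Theorem \ref{critical} gives $\cC=\frac12+\mathbb Z_+$. Now let $F$ be the standard carpet, viewed as a subset of $(\mathbb R/3\mathbb Z)^2$. A nonzero analytic germ cannot vanish on a relatively open part of $F$. So there is exactly one critical order, namely $1-\frac{\log8}{2\log3}$.

\section{On the assumptions}

\subsection{One-sided spaces}
Assume (\textbf{A2}), and allow $F$ to have interior. For instance, $\Omega$ may be the part of a carpet inside an open $\ell$-adic cube. For $\sigma\ge0$, let $H^\sigma(\Omega)$ be the space of restrictions to $\Omega$ of functions in $H^\sigma(X)$, with the quotient norm.

\begin{theorem}\label{onesided}
There is a set $\cC'\subset(0,\infty)$, with finitely many points in each bounded interval, such that for positive $\sigma\notin\cC'$ the closure of $\cD(\Omega)$ in $H^\sigma(\Omega)$ equals
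\[
\{f\in H^\sigma(\Omega):\ord(1_\Omega f)\ge\sigma\}=H^\sigma_{00}(\Omega),
\]
with equivalent norms. Interpolation between two such closures gives $H^{\sigma_\theta}_{00}(\Omega)$.
\end{theorem}
\begin{proof}
Let $\mathsf H_a$ be the quotient of $\cH(U_a)$ by the closed subspace of functions that vanish on $U_a\cap\Omega$. The operators $A_e$ induce compact operators between these quotients. Let $\Sigma_k'$ be the resulting set from Lemma \ref{tree}, and put $\cC'=\bigcup_k\big(\Sigma_k'\cap[2k-2,2k)\big)\setminus\{0\}$.

Let $\sigma\in(0,2k)\setminus\Sigma'_k$, and let $f\in H^\sigma(X)$ satisfy $\|\delta^{-s}f\|_{L^2(\Omega)}<\infty$. Define $h_w,\xi_w,\eta_w$ from $f$ as in Section 5.2, with $\cW$ the set of all paths. Denote classes in the quotients by a bar. Lemma \ref{approx}(a) and \eqref{increment} give
\[
\|\eta\|^2_{\ell^2}+\sum_w\rho_w^{-2s}\|f-h_w\|^2_{L^2(U_w)}\lesssim\|f\|^2_{H^\sigma}.
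\]
Since $\|h\|_{L^2(U_a\cap\Omega)}$ is a continuous norm on $\mathsf H_a$, Lemma \ref{ehrling} gives
\[
\|\bar\xi_{we}\|\le\|\eta_{we}\|+\varepsilon\|\bar\xi_w\|+C_\varepsilon\rho_w^{-s}\|h_w\|_{L^2(U_w\cap\Omega)}.
\]
The last term is square summable, by the previous bound and the assumption on $f$. Summing over paths of bounded length with $\varepsilon$ small, we see that $\bar\xi\in\ell^2$. Lemma \ref{tree} then gives $\|\bar\xi\|_{\ell^2}\lesssim\|f\|_{H^\sigma}$. We have $\rho_w^{-s}\|h_w\|_{L^2(U_w\cap\Omega)}\le\|\bar\xi_w\|$, so (iii) yields
\[
\|\delta^{-s}f\|_{L^2(\Omega)}\le C_\sigma\|f\|_{H^\sigma},
\]
where $C_\sigma$ is locally bounded on $(0,2k)\setminus\Sigma_k'$.

If we only know that $\ord(1_\Omega f)\ge\sigma$, we apply this at orders increasing to $\sigma$. Fatou's lemma gives the same inequality. All the assertions now follow from Theorem \ref{H00}.
\end{proof}

\subsection{A counterexample without (\textbf{A2})}
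On a fractal, no assumption on the size of $F$ can replace (\textbf{A2}).

\begin{proposition}
There is a point $x$ of the Sierpi\'nski gasket such that, for $F=\{x\}$ and the standard Neumann Laplacian, $\cC$ contains the interval $\big(2-\frac{\log3}{\log5},\,2\big)$.
\end{proposition}
\begin{proof}
Here $2^\alpha=3$ and $2^\beta=5$. On harmonic functions modulo constants, passage to the $i$-th cell acts by $\frac15(2+R_i)$, where $R_i$ is the reflection fixing the $i$-th vertex \cite{Ki}. This matrix has the eigenvalue $\frac35$. The product belonging to the word $123$ has trace $10/5^3$ and determinant $27/5^6$. So its eigenvalues are not real, and they have modulus $(\sqrt3/5)^3$. For $\sigma$ in the given interval, $\lambda=\sqrt3\cdot5^{-\sigma/2}$ satisfies $\sqrt3/5<\lambda<3/5$.

Let the address of $x$ be $123$, followed by the blocks $1^n(123)^{n^2}$ for $n=1,2,\dots$. Let $K_m$ be the cell given by the first $m$ letters. If $h$ is harmonic on $K_m$ and $h(x)=0$, then
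\[
o_m:=2^{ms}\|h\|_{L^2(K_m)}\asymp\lambda^{-m}\operatorname{osc}_{K_m}h .
\]
Suppose that the $n$-th block starts after $p$ letters. Put $m_1=p-3$ and $m_2=p+n+3n^2-3$. Choose $h$ harmonic on $K_{m_1}$ with $h(x)=0$ and $o_p=1$, so that on $K_p$ it is, modulo constants, the eigenvector with eigenvalue $\frac35$ for the letter $1$. This is possible because the matrices are invertible. Then
\[
o_{m_1}\lesssim1,\qquad o_{p+n}\asymp\Big(\frac3{5\lambda}\Big)^n,\qquad o_{m_2}\lesssim\Big(\frac3{5\lambda}\Big)^n\Big(\frac{\sqrt3}{5\lambda}\Big)^{3n^2}\lesssim1.
\]
The letters $123$ follow both $m_1$ and $m_2$. So there is a fixed $c>0$ such that, with $r_i=c2^{-m_i}$, the ball $B(x,6r_i)$ lies in $K_{m_i}$ and avoids its vertices. Put
\[
f_i=M_{r_i}(1_{B(x,3r_i)})\,S_{r_i}(1_{B(x,6r_i)}h),\qquad i=1,2.
\]
Then $f_i\in H^\infty$, $f_i=h$ on $B(x,2r_i)$, and $r_i^{-s}\|f_i\|_{\sigma,r_i}\lesssim o_{m_i}\lesssim1$. Thus $f=f_1-f_2$ belongs to $\cD(\Omega)$, and $\|f\|_{H^\sigma}\lesssim1$. For large $n$ we have $f_1=h$ on $K_{p+n}$, and so
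\[
\|\delta^{-s}f\|\gtrsim2^{(p+n)s}\|f\|_{L^2(K_{p+n})}\ge o_{p+n}-C\longrightarrow\infty.
\]
Hence Hardy's inequality fails.
\end{proof}

\end{document}
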